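\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\epsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\Cone}{\mathbf C}
\newcommand{\amin}{\mathfrak a}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Minimal equatorial fillings of least area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a non-flat minimal surface in $\Sph^3$ of least area among all those bounded by a great circle has Morse index two and Euler number $\pm2$. No assumption is made on the topology. We also show that, in every higher dimension, the non-flat minimal equatorial fillings of least area are the suspensions of these surfaces. Hence the sharp density threshold for boundary regularity of minimal hypersurfaces mod $2$ is the same in all ambient dimensions $\geq4$.
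\end{abstract}
\maketitle

\section{Introduction}
For $n\geq 2$, write points of $\Real^{n+2}=\Real^n\times\mathbb C$ as $(z,w)$ and let
$$
C=\set{w=0}\cap\Sph^{n+1}.
$$
We are interested in the minimal hypersurfaces of $\Sph^{n+1}$ bounded by $C$. Their cones model the boundary singularities in the unoriented Plateau problem. Those of least area are the hemispheres, and this paper concerns those which come next.

When $n=2$ the expected answer is Lawson's M\"obius band \cite{Law},
$$
\Sigma_{LB}=\set{(z,w)\in\Sph^3\subset\mathbb C^2: z^2\bar w\in[0,\infty)},\qquad |\Sigma_{LB}|\approx4.844\pi .
$$
Guaraco--Parise \cite{GP} showed that its cone is area-minimizing mod $2$, as White had conjectured. Embedded examples of higher genus are constructed in \cite{BKgenus}. Bernstein--Ketover proposed the following two conjectures, in \cite[Conjecture 1]{BKcan} and \cite[Conjecture 1.1]{BKindex}.
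\begin{conj}\label{AreaConj}
After the hemispheres, $\Sigma_{LB}$ has the least area of any minimal surface in $\Sph^3$ bounded by $C$.
\end{conj}
\begin{conj}\label{IndConj}
Up to symmetry, the hemisphere and $\Sigma_{LB}$ are the only minimal surfaces in $\Sph^3$ bounded by $C$ whose Morse index is at most two.
\end{conj}
For closed surfaces, the analog of Conjecture \ref{IndConj} is Urbano's theorem \cite{Urb}. Marques--Neves \cite{MN} deduced from it the analog of Conjecture \ref{AreaConj}, by showing that the closed surface of second lowest area has index five. In \cite{BKcan} the corresponding step is carried out \emph{within the class of M\"obius bands}, using a family of conformal dilations that is topologically non-trivial when the Euler number is not zero. See \cite{BKfill} for related results on closed surfaces of odd genus in higher codimension. We carry out this step with no restriction on the genus, the Euler number or the dimension.

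We begin with some terminology. A \emph{filling} is an integral $n$-varifold $V$ in $\Sph^{n+1}$ which is stationary in $\Sph^{n+1}\setminus C$ and whose associated mod $2$ flat chain has boundary $C$. It is \emph{flat} if it is a hemisphere of multiplicity one. We write $|V|$ for its area. Then $\Theta(V)=|V|/|\Sph^n|$ is the density of the cone over $V$. Set
$$
\amin_n=\inf\set{|V|: V\mbox{ is a non-flat filling}},\qquad \Theta_n=\amin_n/|\Sph^n| .
$$
A \emph{least area filling} is a non-flat filling of area $\amin_n$.

When $n=2$, any compact immersed minimal surface whose boundary is mapped diffeomorphically to $C$ is a filling. As in \cite{BKindex}, the Morse index $\mathrm{ind}_D$ counts variations that fix $C$. For an embedded surface $S$ with $\partial S=C$, the Euler number $e(S)$ is the number of times its conormal winds around $C$. If $S$ is non-orientable with $g(S)$ cross-caps, then $e(S)\equiv 2g(S)\bmod 4$, while $e(S)=0$ if $S$ is orientable; see \cite[Section 1]{BKindex}.

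\begin{thm}\label{MainThm}
Least area fillings exist when $n=2$. Each of them is a smooth embedded surface $\Sigma$ for which the following hold:
\begin{enumerate}
\item $\mathrm{ind}_D(\Sigma)=2$;
\item $|e(\Sigma)|=2$. In particular, $\Sigma$ is non-orientable and of odd genus.
\end{enumerate}
\end{thm}
\begin{proof}
Existence is Corollary \ref{ExistCor} and smoothness follows from Proposition \ref{RegProp}. Item (1) is part of Proposition \ref{SplitProp} and Item (2) is Proposition \ref{EulerProp}.
\end{proof}

In the interior, simpler singularities appear as the dimension grows. For instance, the cone over the Clifford torus has density $\pi/2$, whereas there are cones over products of spheres with density arbitrarily close to $\sqrt2$; cf.\ \cite{IW}. We show this does not happen at the boundary.
\begin{thm}\label{DimThm}
For all $n\geq2$ one has $\Theta_n=\Theta_2$. A filling in $\Sph^{n+1}$ is of least area if and only if, after a rotation preserving $C$, its cone is $\Cone'\times\Real^{n-2}$, where $\Cone'$ is the cone over a least area filling in $\Sph^3$.
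\end{thm}
This is proved in Proposition \ref{SplitProp}. By \cite[Section 2]{BKcan} and comparison with $\Sigma_{LB}$,
$$
1\leq\Theta_2\leq|\Sigma_{LB}|/4\pi<1.212 .
$$
Allard's theorem \cite{All75} gives regularity at boundary points where the density is close to $\frac12$. For hypersurfaces mod $2$ we obtain the optimal form of this statement.
\begin{cor}\label{AllardCor}
Let $n\geq2$ and let $\Gamma$ be a smooth, properly embedded, codimension two submanifold of an open set $\Omega\subset\Real^{n+2}$. Let $V$ be an integral $(n+1)$-varifold in $\Omega$ that is stationary in $\Omega\setminus\Gamma$ and has mod $2$ boundary $\Gamma$. If the density of $V$ at $p\in\Gamma$ is less than $\Theta_2$, then near $p$, $V$ is a smooth hypersurface with boundary $\Gamma$. For no $n$ can $\Theta_2$ be replaced by a larger number.
\end{cor}
\begin{proof}
By \cite{All75} and \cite{Wh09}, a tangent cone at $p$ is the cone over a filling. This filling is flat by Theorem \ref{DimThm}, so the density is $\frac12$ and Allard's theorem applies. The cones in Theorem \ref{DimThm} show sharpness.
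\end{proof}

The same number bounds the Willmore energy $\mathcal W(S)=\int_S(1+\frac14|\mathbf H|^2)$. The next result, proved in Section \ref{EulerSec}, is an analog for arbitrary genus of the bound for M\"obius bands in \cite{BKcan}.
\begin{thm}\label{WillmoreThm}
Let $S\subset\Sph^3$ be a smooth compact embedded surface with $\partial S=C$ and $e(S)\neq0$, for instance a non-orientable one of odd genus. Then $\mathcal W(S)\geq\amin_2$. Equality holds exactly when $S$ is the image of a least area filling under a conformal map preserving $C$.
\end{thm}

We do not identify the least area filling with $\Sigma_{LB}$, so neither conjecture is settled here. What the theorems show is that Conjecture \ref{IndConj} implies Conjecture \ref{AreaConj}, along with its analog in every dimension. Moreover, Conjecture \ref{IndConj} is needed only for embedded surfaces with $|e|=2$.

The main new ingredient is a second canonical family, constructed in Section \ref{FamilySec}. An equator containing $C$ cuts $\Sph^{n+1}$ into two open halves, each conformal to hyperbolic space. We move the part of the filling in one half to its hyperbolic parallel hypersurfaces and leave the rest alone. This decreases \emph{spherical} area. Rotating the equator about $C$ gives a two-parameter family which, unlike the conformal one, is non-trivial for \emph{every} non-flat filling of area less than that of three hemispheres. It has two parameters in all dimensions, which forces the splitting in Theorem \ref{DimThm}. Comparing it with the conformal family determines the Euler number.

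Bounding the index of a least area hypersurface by placing it in a sweepout is an idea of \cite{MN,Zhou,MR}. Our area estimate is of Heintze--Karcher type, as in \cite{Ros}. The deformation has speed given by a static potential, and such flows appear in \cite{Gal,Amb}. In place of a min-max theory with boundary we use the Allen--Cahn functional on a line bundle, following Fr\"ohlich--Struwe \cite{FS} and Guaraco--Lynch \cite{GL}.

\section{Basic Observations}
\subsection{Notation}
Let $\Pi=\set{w=0}\subset\Real^{n+2}$ and $M=\Sph^{n+1}\setminus C$, and let $\theta=\arg w$. The level sets $H_\theta$ of $\theta$ are the hemispheres bounded by $C$. They have area $h=\frac12|\Sph^n|$, and the volume element of $M$ is $|w|\,d\theta\,dA_{H_\theta}$.

Let $M'\to M$ be the double cover on which $\theta$ takes values in $\Real/4\pi\mathbb Z$. Its deck transformation is $\zeta:\theta\mapsto\theta+2\pi$. A function $u$ on $M'$ is \emph{odd} if $u\circ\zeta=-u$. Quantities invariant under $\zeta$, such as $|\nabla u|^2$, are integrated over $M$. For $\phi\in\Real/4\pi\mathbb Z$ set
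$$
U_\phi=\set{|\theta-\phi|<\tfrac\pi2}\subset M',\qquad y_\phi=|w|\cos(\theta-\phi),\qquad \chi_\phi=\mathrm{sign}\cos\tfrac{\theta-\phi}2 .
$$
The set $U_\phi$ projects isometrically onto the open half-sphere $\set{y_\phi>0}\subset M$.

A mod $2$ chain of finite mass has boundary $C$ exactly when it differs from $H_0$ by the boundary of a set of finite perimeter. Equivalently, it is the jump set of an odd $BV$ function $\chi:M'\to\set{\pm1}$. We call $\chi$ a \emph{phase} of the chain. For example, $\chi_\phi$ is a phase of $H_{\phi+\pi}$.

We write $B_s(Z)$ for the $s$-neighborhood of a set $Z$, and $N$ and $A$ for the unit normal and second fundamental form. The second variation of area is $Q(f)=\int|\nabla f|^2-(|A|^2+n)|f|^2$, where $f$ is a section of the normal bundle.

\subsection{Basic facts}
Let $\Cone$ be the cone over a filling $V$. By Allard's reflection principle \cite[3.2]{All75}, the sum of $\Cone$ and its image under $(z,w)\mapsto(z,-w)$ is stationary. Hence the density ratios of $\Cone$ about any $p\in\Pi$ are monotone, and
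\begin{equation}\label{MonEqn}
\|\Cone\|(B_r(p))\leq\Theta(V)\,\omega_{n+1}r^{n+1}.
\end{equation}
In particular, $\|V\|(B_r(C))\leq c\,r|V|$. White \cite{Wh09} showed that when stationary integral varifolds whose mod $2$ chains are cycles converge, the chains converge to the chain of the limit. Applying this and Allard's compactness theorem \cite{All72} away from the boundary gives two facts. A sequence of fillings of bounded area subconverges to a filling, with no loss of area. Also, the tangent cones of $\Cone$ at points of $\Pi$ are cones over fillings of density at most $\Theta(V)$.

The product of the cone over $\Sigma_{LB}$ with $\Real^{n-2}$ shows that $\Theta_n<\frac32$. We therefore only need regularity below this density. For immersed surfaces, compare \cite[Section 2]{BKcan}.
\begin{prop}\label{RegProp}
Let $V$ be a filling with $\Theta(V)<\frac32$ and with support $\Sigma$.
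\begin{enumerate}
\item Outside a closed set of Hausdorff dimension at most $n-3$, which is empty when $n=2$, $V$ is a connected, smooth, embedded hypersurface of multiplicity one with boundary $C$. Moreover, $|\Sigma\cap B_r(p)|\leq cr^n$ for all $p$ and $r$.
\item A point of $\Sigma\setminus C$ on the boundary of an open ball disjoint from $\Sigma$ is regular.
\item If $V$ is not flat, then $A\neq0$ almost everywhere and, for each $\phi$, $\Sigma$ meets $\set{y_\phi>0}$ and $|\Sigma\cap\set{y_\phi=0}|=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider a tangent cone to $\Cone$ at a point of $\Pi$ that is invariant under translation by $\Pi$. It consists of an odd number of half-hyperplanes, and this number is less than three. So the point is regular by \cite[Section 4]{All75}. By stratification \cite{Wh97}, this applies at $\mathcal H^n$-almost every point of $\Pi$. By \cite[3.1]{All75} and \eqref{MonEqn}, the first variation of $\Cone$ is a measure bounded by a multiple of $\mathcal H^n|_\Pi$. Hence it equals $X\mapsto\int_\Pi X\cdot\nu$, where $\nu\perp\Pi$ is the outward unit conormal.

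Given $p=(z_0,w_0)\notin\Pi$, let $H$ be the half-hyperplane $\set{w\in-\Real_+w_0}$, with outward conormal $\nu_H=w_0/|w_0|$. On $\Pi$ one has $(x-p)\cdot(\nu+\nu_H)\leq0$. As in \cite{EWW}, it follows that the density ratios of $\Cone+H$ about $p$ are monotone. They are thus at most $\Theta(V)+\frac12<2$. This gives the area bound in Item (1). It also gives Item (2): a stationary cone in a half-space is a hyperplane, here of multiplicity one, so \cite{All72} applies.

We next examine the tangent cones whose cross-section has dimension at most two. At an interior point, a one-dimensional cross-section is an even number, less than four, of balanced rays, and so is a line. The link of a two-dimensional cross-section is therefore a smooth closed geodesic $1$-manifold in $\Sph^2$, so it is one great circle. At a boundary point, the link of a two-dimensional cross-section is, by the cases already treated, a smooth geodesic $1$-manifold bounded by two antipodal points. Its length is less than $3\pi$, so it is half of a great circle. Stratification now gives the bound on the singular set.

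As the singular set is $\mathcal H^{n-1}$-null, a cutoff argument shows that each component of the regular set is stationary away from its own boundary. The regular part of $C$ is connected, so only one component has boundary. This component has area at least $h$ by \eqref{MonEqn}. Any other component is stationary in $\Sph^{n+1}$ and so has area at least $2h$. Since $|V|<3h$, there is no other.

For Item (3), let $K=(0,iw)$. For any smooth $f$ on the circle, the field $f(\theta)K$ is Lipschitz and vanishes on $C$. Hence
$$
0=\int_\Sigma\mathrm{div}_\Sigma(f(\theta)K)=\int_\Sigma f'(\theta)|w|^2|\nabla_\Sigma\theta|^2 .
$$
If $\theta$ omits an interval on $\Sigma\setminus C$, we may take $f'=1$ outside that interval. Then $\theta$ is constant on $\Sigma\setminus C$ and $V$ is flat. So a non-flat $\Sigma$ meets each $\set{y_\phi>0}$ and lies in no equator containing $C$. The remaining claims follow, since the regular set is connected and real analytic.
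\end{proof}
From now on we identify such fillings with their supports.

\section{Phase transitions and a degree}\label{ACSec}
Let $W(u)=\frac14(1-u^2)^2$ and $\sigma=\int_{-1}^1\sqrt{2W}$. Let $\X$ be the set of odd functions $u\in H^1(M')$ with $|u|\leq1$, \emph{with the $L^2$ topology}. Define
$$
E_\eps(u)=\frac1\sigma\int_M\frac\eps2|\nabla u|^2+\frac{W(u)}\eps,\qquad \X^b_\eps=\set{u\in\X:E_\eps(u)\leq b}.
$$
We write $E_\eps(u;Z)$ for the energy in a set $Z$.

Wirtinger's inequality on the $\theta$-circles gives $\int u^2|w|^{-2}\leq4\int|\nabla u|^2$ for odd $u$. So the odd functions in $H^1(M')$ embed compactly in $L^2$, and those of compact support are dense. Standard semilinear theory then shows that the flow $S_t$ of $\partial_tu=\Delta u-\eps^{-2}W'(u)$ preserves $\X$ and does not increase $E_\eps$. Moreover, $(t,u)\mapsto S_tu$ is continuous on $[0,\infty)\times\X$, and $S_t:\X\to H^1$ is continuous for $t>0$.

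We use the theorem of Hutchinson--Tonegawa \cite[Theorem 1]{HT}; see \cite{Gua} for the Riemannian case. It concerns uniformly bounded solutions of $\eps^2\Delta u=W'(u)$ with bounded energy on an open set. As $\eps\to0$, a subsequence converges to a $\pm1$-valued $BV$ function, and the energy measures converge to the weight of a stationary integral varifold. The multiplicity is odd almost everywhere on the jump set and even almost everywhere else. The following extension to the boundary is a spherical version of a result of \cite{GL}.
\begin{lem}\label{LimitLem}
Suppose $\eps_j\to0$ and $u_j\in\X$ are critical points of $E_{\eps_j}$ with $E_{\eps_j}(u_j)\to a<\infty$. Then there is a filling of area $a$.
\end{lem}
\begin{proof}
Pass to a subsequence so that the energy measures converge to $\mu$ on $\Sph^{n+1}$ and their potential parts converge to $\mu_W$. Applying \cite{HT} locally in $M$ shows that $\mu|_M$ is the weight of a filling. It remains to show $\mu(C)=0$. We drop the index $j$.

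For vector fields $X$ compactly supported in $M$,
$$
\int_M\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big)\mathrm{div}X-\eps\,\nabla X(\nabla u,\nabla u)=0 .
$$
By cutting off, this extends to smooth fields that vanish on $C$. Let $\varrho=\dist(\cdot,C)$ and take $X=\eta(\varrho/r)\varrho\nabla\varrho$, where $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Then $|\nabla X|\leq c$ independently of $r$. Along $C$, $\nabla X$ is the projection onto the normal plane, so there the integrand is at least $2W(u)/\eps$. Letting $j\to\infty$ gives $\mu_W(C)\leq c\,\mu(\set{0<\varrho\leq2r})$. Hence $\mu_W(C)=0$.

Now let $\eta$ be any smooth function on $\Sph^{n+1}$. Testing the equation with $\eta^2W'(u)$ gives
$$
\int\eps W''(u)|\nabla u|^2\eta^2\leq\eps^3\int|\nabla u|^2|\nabla\eta|^2=o(1).
$$
As $W''\geq-1$, and $W''(u)\geq1$ when $u^2\geq\frac23$, we obtain
$$
\int\eps|\nabla u|^2\eta^2\leq2\int_{\set{u^2\leq2/3}}\eps|\nabla u|^2\eta^2+o(1).
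$$
On $\set{\varrho\geq\eps}$, interior estimates give $|\nabla u|\leq c/\eps$. So on this set $\eps|\nabla u|^2\leq cW(u)/\eps$ wherever $u^2\leq\frac23$. Caccioppoli's inequality shows that the energy in $\set{\varrho\leq\eps}$ is $O(\eps)$. Thus $\mu\leq c\mu_W$ and so $\mu(C)=0$.
\end{proof}

For odd $u$, define the moment
$$
m(u)=\int_Mu\,e^{i\theta/2}\in\mathbb C .
$$
Note that $m(\chi_\phi)$ is a positive multiple of $e^{i\phi/2}$.
\begin{lem}\label{MomentLem}
There is an $a_*>h$ so that, for all small $\eps$, $m$ has no zero on $\X^{a_*}_\eps$.
\end{lem}
\begin{proof}
If not, the Modica--Mortola compactness theorem \cite{Mod} gives a phase $\chi$ with $m(\chi)=0$ whose jump set has area at most $h$. An odd function jumps at least once on each $\theta$-circle of $M$, so
$$
h\geq\frac12\int_M|D\chi|\geq\frac12\int_M|w|^{-1}|\partial_\theta\chi|\geq h .
$$
Equality forces $\chi$ to depend only on $\theta$ and to jump once. So $\chi=\chi_\phi$ for some $\phi$, and $m(\chi)\neq0$, a contradiction.
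\end{proof}

\begin{prop}\label{DegProp}
Suppose $a_*\leq b<\amin_n$. For all small $\eps$, each loop in $\X^b_\eps$ has an integer \emph{degree} which is invariant under free homotopy in $\X_\eps^b$. For a loop in $\X^{a_*}_\eps$, the degree is the winding number of $m$.
\end{prop}
\begin{proof}
By Lemma \ref{LimitLem} and the definition of $\amin_n$, for small $\eps$ there is no critical point in $\X$ with energy in $[a_*,b]$. Fix such an $\eps$. The $L^2$ norm of $\Delta u-\eps^{-2}W'(u)$ has a positive lower bound among those $u\in\X$ with energy in $[a_*,b]$. Otherwise, the compact embedding would give a sequence converging in $H^1$ to a critical point. Hence $S_t(\X^b_\eps)\subset\X^{a_*}_\eps$ for some $t$. We define the degree to be the winding number of $m\circ S_t$. The last claim holds because the flow preserves $\X^{a_*}_\eps$.
\end{proof}

\section{The hyperbolic family}\label{FamilySec}
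Throughout this section, $\Sigma$ is a non-flat filling with $|\Sigma|<3h$ and $\chi$ is a phase of $\Sigma$. On the regular part of the lift of $\Sigma$ to $M'$, we let $N$ point into $\set{\chi=1}$.

Fix $\phi$ and write $U=U_\phi$ and $y=y_\phi$. The metric $y^{-2}g_{\Sph^{n+1}}$ makes $U$ a copy of hyperbolic space, whose balls are round balls. By Proposition \ref{RegProp}, $\Sigma\cap U\neq\emptyset$. Let $\rho=\rho_\phi$ be the hyperbolic distance to $\Sigma\cap U$, multiplied by $\chi$.

For a regular point $x\in\Sigma\cap U$, let $\gamma_x(s)$ be the unit speed hyperbolic geodesic leaving $x$ in the direction $N$. Put $y(s)=y(\gamma_x(s))$ and $I(x)=\set{s:\rho(\gamma_x(s))=s}$. All areas, volumes and curvatures below are spherical.
\begin{lem}\label{JacLem}
For Borel functions $f\geq0$ on $U$,
$$
\int_Uf\leq\int_{\Sigma\cap U}\int_{I(x)}f(\gamma_x(s))\,y(s)\,j(x,|s|)\,ds\,dx,
$$
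where
$$
j(x,s)=\exp\Big(-\frac1{8n}|A(x)|^2y(x)^2(1-e^{-2s})^2\Big)\leq1 .
$$
\end{lem}
\begin{proof}
By Proposition \ref{RegProp}(2), every point of $U\setminus\Sigma$ equals $\gamma_x(s)$ for some regular $x$ and some $s\in I(x)$. Let $\lambda_i$ be the principal curvatures of $\Sigma$ at $x$, with the sign convention that area expands in the direction $N$ when they are positive. The hyperbolic principal curvatures are $k_i=y\lambda_i-\partial_Ny$. The function $1/y$ is a linear coordinate in the hyperboloid model, so
$$
y(0)/y(s)=\cosh s-\partial_Ny\,\sinh s\leq e^{|s|}.
$$
Hence the spherical Jacobian of $(x,s)\mapsto\gamma_x(s)$ is $y(s)J$, where
$$
J=\prod_{i=1}^n\frac{y(s)}{y(0)}(\cosh s+k_i\sinh s)=\prod_{i=1}^n(1+\mu_i),\qquad\mu_i=\lambda_i\,y(s)\sinh s .
$$
For $s\in I(x)$ no focal point has been passed, so $\mu_i\geq-1$. By minimality $\sum\mu_i=0$, so also $\mu_i\leq n-1$. In this range $1+\mu\leq\exp(\mu-\mu^2/2n)$. Since $y(s)|\sinh s|\geq\frac12y(0)(1-e^{-2|s|})$, we get $J\leq j(x,|s|)$. The area formula completes the proof.
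\end{proof}

\begin{prop}\label{FamilyProp}
For each $t_0\in(0,1)$ there is a $\gamma>0$ with the following property. For every $\delta>0$ and all sufficiently small $\eps$, there are a $T'>t_0$ and a continuous family $u_{t,\phi}\in\X$, $(t,\phi)\in[-1,T']\times\Real/4\pi\mathbb Z$, so that:
\begin{enumerate}
\item $u_{-1,\phi}$ does not depend on $\phi$;
\item $E_\eps(u_{t,\phi})\leq|\Sigma|+\delta$ for all $t$, and $E_\eps(u_{t,\phi})\leq|\Sigma|-\gamma$ for $t\geq t_0$;
\item $\|u_{t,\phi}-\chi\|_{L^1(M)}\leq9t_0|\Sigma|$ for $t\leq t_0$;
\item $E_\eps(u_{T',\phi})\leq h+\delta$ and $m(u_{T',\phi})$ is a positive multiple of $e^{i\phi/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Define $\gamma$ by
$$
2\gamma=\min_\phi\int_{\Sigma\cap U_\phi}\big(1-j(x,t_0/2)\big)\,dx .
$$
The integral is continuous in $\phi$, so $\gamma>0$ by Proposition \ref{RegProp}(3).

We use small parameters $\delta_1,\beta,r$, chosen in this order and before $\eps$. Let $q$ be an odd, non-decreasing $C^1$ function with $q=1$ on some interval $[L,\infty)$ and
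$$
\int_\Real p\leq1+\delta_1,\qquad\mbox{where } p=\sigma^{-1}\big(\tfrac12(q')^2+W(q)\big).
$$
Such a function is obtained by truncating $\tanh(s/\sqrt2)$. Take $\beta\leq t_0/8$ and put $\Lambda=L/\beta$. Constants $c$ depend only on $n$ and $\Sigma$, and constants $c_q$ may also depend on $q$. Terms $o(1)$ tend to zero with $\eps$, uniformly in $t$ and $\phi$.

\smallskip
\emph{Step 1: The center.} Let $d=\chi\dist(\cdot,\Sigma)$ and $u_*=q(d/\eps)\in\X$. A nearest point of $\Sigma$ is either regular or on $C$. Along minimizing normal geodesics, the Jacobian $\prod(\cos s+\lambda_i\sin s)$ is at most $1$ by the arithmetic-geometric mean inequality. So for Borel sets $Z\subset M$,
\begin{align}
\vol(Z\cap B_s(\Sigma))&\leq2s\,|\Sigma\cap B_s(Z)|+cs^2,\label{VolEqn}\\
E_\eps(u_*;Z)&\leq(1+\delta_1)|\Sigma\cap B_{L\eps}(Z)|+o(1).\label{CenterEqn}
\end{align}
By Proposition \ref{RegProp}(3) and compactness, we also have
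\begin{equation}\label{StripEqn}
\lim_{s\to0}\ \max_\phi|\Sigma\cap\set{|y_\phi|\leq s}|=0 .
\end{equation}

\smallskip
\emph{Step 2: The hyperbolic flow.} Since $\min_\phi\max_\Sigma y_\phi>0$, there is a $T\geq1$, depending on $r$, so that $|\rho_\phi|\leq T-1$ on $U_\phi\cap\set{y_\phi\geq r}$ for all $\phi$. For $t\in[0,T]$ define, on $U=U_\phi$,
$$
\hat u=q\Big(\frac{y(\rho+t)}\eps\Big),\qquad u_{t,\phi}=\eta\hat u+(1-\eta)u_*,\qquad\eta=\min\Big\{1,\Big(\frac y{\Lambda\eps}-1\Big)^+\Big\}.
$$
Extend $u_{t,\phi}$ to $\zeta(U)$ as an odd function, and by $u_*$ to the rest of $M'$. This family is continuous in $L^2$. We estimate its energy in three regions.

At points of $\set{y\geq\Lambda\eps}$ where $y|\rho+t|\leq L\eps$, we have $|\rho+t|\leq\beta$. Since $y|\nabla\rho|\leq1$ and $|\nabla y|\leq1$, it follows that $|\nabla(y(\rho+t))|\leq1+\beta$ there. So the energy density of $\hat u$ in $\set{y\geq\Lambda\eps}$ is at most $(1+\beta)^2\eps^{-1}p(y(\rho+t)/\eps)$. Along $\gamma_x$ one has $|y'(s)|\leq y(s)$. Hence
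$$
\frac d{ds}\big(y(s)(s+t)\big)\geq(1-\beta)y(s)\qquad\mbox{when }|s+t|\leq\beta .
$$
Lemma \ref{JacLem} and a change of variables now give
$$
E_\eps(\hat u;\set{y\geq\Lambda\eps})\leq\frac{(1+\beta)^2(1+\delta_1)}{1-\beta}\int_{\Sigma\cap U}j\big(x,(t-\beta)^+\big)\,dx .
$$

In the strip $\set{\Lambda\eps\leq y\leq2\Lambda\eps}$, the gradient of $u_{t,\phi}$ is at most $c_q/\eps$. There $\hat u=\chi$ wherever $|\rho|\geq T+1$, while points with $|\rho|<T+1$ lie within distance $2\Lambda e^{T+1}\eps$ of $\Sigma$. So the energy in the strip is carried by an $O(\eps)$-neighborhood of $\Sigma$. It is $o(1)$ by \eqref{VolEqn} and \eqref{StripEqn}.

On $\set{y\leq\Lambda\eps}\subset M$ we have $u_{t,\phi}=u_*$. By \eqref{CenterEqn} and \eqref{StripEqn}, the energy there is at most $(1+\delta_1)|\Sigma\cap\set{y\leq0}|+o(1)$. Summing the three contributions,
\begin{equation}\label{FlowEqn}
E_\eps(u_{t,\phi})\leq|\Sigma|+c(\delta_1+\beta)+o(1)-\begin{cases}0,&0\leq t<t_0,\\2\gamma,&t_0\leq t\leq T.\end{cases}
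\end{equation}

\smallskip
\emph{Step 3: Closing the disk.} For $t\in[-1,0]$ let $u_{t,\phi}=u_*+(1+t)(u_{0,\phi}-u_*)$. About a point where $y\geq\Lambda\eps$, the function $y$ varies by a factor within $1\pm2\beta$ on the ball of radius $2L\eps$. So at such a point either $|d|\geq2L\eps$ and $u_{0,\phi}=u_*=\chi$, or $y\rho=(1+O(\beta))d$. Together with \eqref{VolEqn}, this gives $\|u_{0,\phi}-u_*\|_{L^2}^2\leq c_q\beta^2\eps$ for small $\eps$. As $W''\geq-1$, the functional $E_\eps+\frac1{2\sigma\eps}\|\cdot\|_{L^2}^2$ is convex. Hence, for $t\in[-1,0]$,
\begin{equation}\label{DiskEqn}
E_\eps(u_{t,\phi})\leq|\Sigma|+c(\delta_1+\beta)+c_q\beta^2+o(1).
\end{equation}

For $t\leq t_0$, we have $u_{t,\phi}=\chi$ except in $B_{L\eps}(\Sigma)$ and in the image of $U\cap\set{|\rho|\leq2t_0}$. By Lemma \ref{JacLem}, the latter set has volume at most $4t_0|\Sigma|$. This proves Item (3).

\smallskip
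\emph{Step 4: Retracting to a hemisphere.} Let
$$
Z_+=\set{|\theta-\phi|\leq\tfrac\pi3,\ |w|\geq2r}\subset M',\qquad Z_-=\zeta(Z_+).
$$
By the choice of $T$, for small $\eps$ we have $u_{T,\phi}=\pm1$ on $Z_\pm$.

For $\lambda\in[0,\pi]$, let $d_\lambda$ be the signed distance, in the metric completion of $M'$, to the boundary of the wedge $\set{|\theta-\phi|<\lambda}$. We take it to be positive inside the wedge, and $d_0$ is minus the distance to $\set{\theta=\phi}$. Put
$$
\psi_\lambda=q(d_\lambda/\eps)\ \mbox{ for }\lambda\in[0,\pi],\qquad\psi_\lambda=\max\set{-1,\psi_0+\lambda}\ \mbox{ for }\lambda\in[-1,0].
$$
These functions are not odd in general. The wedge is disjoint from its image under $\zeta$, so $\psi_\lambda\leq\psi_\lambda^*:=-\psi_\lambda\circ\zeta$. Therefore
$$
u_{T+1+\lambda,\phi}=\min\set{\max\set{u_{T,\phi},\psi_\lambda},\psi^*_\lambda}
$$
is odd. It equals $u_{T,\phi}$ when $\lambda=-1$. When $\lambda=\pi$ it equals $\psi_\pi=\psi_\pi^*$, which is even in $\theta-\phi$ and has the sign of $\chi_\phi$. With $T'=T+1+\pi$, this gives Items (1) and (4).

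Let $E'$ denote the energy integrated over $M'$, so that $E'=2E_\eps$ on odd functions. The boundary of the wedge consists of two hemispheres, so, as in Step 1,
$$
E'(\psi_\lambda)\leq2(1+\delta_1)h+o(1),\qquad E'(\psi_\lambda;\set{|w|\leq2r})\leq cr+o(1).
$$
Let $u\in H^1(M')$ be any function with $|u|\leq1$ and $u=\pm1$ on $Z_\pm$. For small $\eps$, $\max\set{u,\psi_\lambda}$ also equals $\pm1$ on $Z_\pm$. We claim that
\begin{equation}\label{MaxEqn}
E'(\max\set{u,\psi_\lambda})\leq E'(u)+c(r+\delta_1)+o(1).
\end{equation}
If $\lambda\leq\frac\pi4$, then $\psi_\lambda\leq u$ on $\set{|w|\geq2r}$ and the claim is immediate. If $\lambda\geq\frac\pi4$, then $\min\set{u,\psi_\lambda}$ takes both values $\pm1$ on every $\theta$-circle with $|w|\geq2r$. Integrating the inequality $\frac\eps2|\nabla f|^2+\frac1\eps W(f)\geq\sqrt{2W(f)}\,|w|^{-1}|\partial_\theta f|$ gives $E'(\min\set{u,\psi_\lambda})\geq2h-cr$. The claim then follows from
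$$
E'(\max\set{u,\psi_\lambda})+E'(\min\set{u,\psi_\lambda})=E'(u)+E'(\psi_\lambda).
$$

Apply \eqref{MaxEqn} first to $u_{T,\phi}$ and then to $-\max\set{u_{T,\phi},\psi_\lambda}\circ\zeta$. For $t\geq T$ this yields
$$
E_\eps(u_{t,\phi})\leq E_\eps(u_{T,\phi})+c(r+\delta_1)+o(1).
$$
Combining this with \eqref{FlowEqn} and \eqref{DiskEqn} proves Item (2), once $\delta_1$, $\beta$, $r$ and $\eps$ are successively taken small.
\end{proof}

\begin{cor}\label{ExistCor}
One has $\amin_n\geq a_*>h$, and least area fillings exist.
\end{cor}
\begin{proof}
The family in Proposition \ref{FamilyProp} is a disk in $\X^{|\Sigma|+\delta}_\eps$, and $m$ has winding number one on its boundary. So $m$ vanishes somewhere on it, and $|\Sigma|+\delta>a_*$ by Lemma \ref{MomentLem}. As $\amin_n<3h$, we conclude $\amin_n\geq a_*$. A minimizing sequence subconverges to a filling of area $\amin_n>h$, and this filling cannot be flat.
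\end{proof}
From here on we decrease $a_*$ so that $h<a_*<\amin_n$.

\section{Index of least area fillings and some consequences}\label{IndSec}
Let $\Phi_v$ be a smooth family of diffeomorphisms of $\Sph^{n+1}$ that preserve $C$. Here $v$ ranges over the closed ball $\bar D_R\subset\Real^k$ of radius $R$, and $\Phi_0$ is the identity. The family lifts to $M'$, and we write $u^v=u\circ\Phi_v^{-1}$. Given a phase $\chi$ with jump set $\Sigma$, define
\begin{equation}\label{GEqn}
\begin{split}
G(v)&=\frac12\int_\Sigma\big(1+|D\Phi_v^{-T}N|^2\big)\Jac\Phi_v\\
&=|\Phi_v(\Sigma)|+\frac12\int_\Sigma\big(|D\Phi_v^{-T}N|-1\big)^2\Jac\Phi_v .
\end{split}
\end{equation}
The next lemma is essentially contained in \cite{LM,Le}.
\begin{lem}\label{ConvLem}
Suppose $\eps_j\to0$, $u_j\in\X$, $u_j\to\chi$ in $L^1$ and $\limsup E_{\eps_j}(u_j)\leq|\Sigma|$. Then the functions $v\mapsto E_{\eps_j}(u_j^v)$ converge to $G$ in $C^2(\bar D_R)$.
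\end{lem}
\begin{proof}
The functions $f_j=\sigma^{-1}\int_0^{u_j}\sqrt{2W}$ converge to $\chi/2$, and $|\nabla f_j|$ is at most the energy density. By lower semicontinuity, both $\int|\nabla f_j|$ and $E_{\eps_j}(u_j)$ tend to $|\Sigma|$. So no energy concentrates on $C$, and $\sqrt{\eps_j/2}\,|\nabla u_j|-\sqrt{W(u_j)/\eps_j}\to0$ in $L^2$. Reshetnyak's continuity theorem then gives the weak limits
$$
\frac{\eps_j}\sigma\nabla u_j\otimes\nabla u_j\to N\otimes N\,\mathcal H^n|_\Sigma,\qquad\frac{W(u_j)}{\sigma\eps_j}\to\frac12\mathcal H^n|_\Sigma .
$$
The claim follows by differentiating under the integral sign in
$$
E_\eps(u^v)=\frac1\sigma\int_M\Big(\frac\eps2|D\Phi_v^{-T}\nabla u|^2+\frac{W(u)}\eps\Big)\Jac\Phi_v .\qedhere
$$
\end{proof}

We now compare the hyperbolic family with an arbitrary area-decreasing family. The use of concavity is modeled on the deformation argument of \cite{MN2}.
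\begin{prop}\label{CompareProp}
Let $\Sigma$ be a least area filling with phase $\chi$, and let $k\geq2$. Suppose that $G(v)<G(0)$ for all $v\neq0$ and that the Hessian of $G$ at $0$ is negative definite. Then:
\begin{enumerate}
\item $k=2$;
\item if, moreover, $G(v)<a_*$ and $m(\chi^v)\neq0$ for all $v\in\partial D_R$, then $v\mapsto m(\chi^v)$ has winding number $\pm1$ on $\partial D_R$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $r\in(0,R)$ and $\alpha>0$ so that the Hessian of $G$ is negative definite on $\bar D_r$ and $G\leq|\Sigma|-2\alpha$ for $r\leq|v|\leq R$. By Lemma \ref{ConvLem}, there is a $\delta_0>0$ so that whenever
\begin{equation}\label{CloseEqn}
\eps<\delta_0,\qquad\|u-\chi\|_{L^1}<\delta_0,\qquad E_\eps(u)<|\Sigma|+\delta_0,
\end{equation}
the function $g_u(v)=E_\eps(u^v)$ is concave on $\bar D_r$ and is at most $|\Sigma|-\alpha$ for $r\leq|v|\leq R$. In the situation of Item (2), we may also assume that $g_u\leq a_*$ on $\partial D_R$, and that $m(u^v)$ and $m(\chi^v)$ have the same winding number there.

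Fix $t_0$ with $9t_0|\Sigma|<\delta_0$, and let $\gamma$ be given by Proposition \ref{FamilyProp}. Since $|\Sigma|=\amin_n$, we may fix $b$ with
$$
\max\set{a_*,\ |\Sigma|-\alpha,\ |\Sigma|-\gamma}<b<\amin_n .
$$
Take $\delta<\min\set{\delta_0,a_*-h}$. Then take $\eps<\delta_0$ so small that Propositions \ref{DegProp} and \ref{FamilyProp} apply.

The members of the family with $t\leq t_0$ satisfy \eqref{CloseEqn}. The loop $\phi\mapsto u_{t_0,\phi}$ is homotopic in $\X^b_\eps$ to $\phi\mapsto u_{T',\phi}$, so it has degree one. Both facts persist if we replace $u_{t,\phi}$ by $S_su_{t,\phi}$ with $s>0$ small. So we may assume that the family is continuous in $H^1$.

Then $\ell(\phi)=\nabla g_{u_{t_0,\phi}}(0)$ is a continuous loop in $\Real^k$. As $k\geq2$, it can be uniformly approximated by a loop $\tilde\ell$ that misses the origin. Set $\xi=-\tilde\ell/|\tilde\ell|$, so that $\xi\cdot\ell\leq|\ell-\tilde\ell|$. If the approximation is good enough, concavity gives, for $0\leq s\leq r$,
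$$
g_{u_{t_0,\phi}}(s\xi(\phi))\leq|\Sigma|-\gamma+r\max|\ell-\tilde\ell|\leq b .
$$
We now deform the loop $\phi\mapsto u_{t,\phi}^{s\xi(\phi)}$ in three stages, starting from $(t,s)=(t_0,0)$. First increase $s$ to $r$, then decrease $t$ to $-1$, and finally increase $s$ to $R$. All three stages take place in $\X^b_\eps$. Hence, writing $u=u_{-1,\phi}$, the loop $\phi\mapsto u^{R\xi(\phi)}$ has degree one.

This loop is the composition of $R\xi$ with the continuous map $v\mapsto u^v$ from $\partial D_R$ to $\X^b_\eps$. If $k\geq3$, then $\partial D_R$ is simply connected and the degree is zero, which is absurd. So $k=2$, and the loop $v\mapsto u^v$ has degree $\pm1$. Item (2) now follows from the last claim of Proposition \ref{DegProp}.
\end{proof}

\begin{prop}\label{SplitProp}
Theorem \ref{DimThm} holds. When $n=2$, every least area filling has Morse index two.
\end{prop}
\begin{proof}
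Let $\Sigma$ be a least area filling and let $\Sigma^\circ$ be the regular part of $\Sigma\setminus C$. Suppose $Q$ is negative definite on a three-dimensional space of smooth, compactly supported normal fields on $\Sigma^\circ$. Extend these, linearly in $v\in\Real^3$, to fields $Y_v$ of compact support in $M$ with $\nabla_NY_v=0$ along $\Sigma$. Let $\Phi_v$ be the time one flow of $Y_v$. Then $|D\Phi_v^{-T}N|=1+O(|v|^2)$ on $\Sigma$, so \eqref{GEqn} gives
$$
G(v)=|\Sigma|+\tfrac12Q(Y_v)+O(|v|^3).
$$
For small $R$ this contradicts Proposition \ref{CompareProp}(1). Thus $Q$ has index at most two on $H^1_0(\Sigma^\circ)$.

For $a\in\Pi$, the normal field $a^\perp=\langle a,N\rangle N$ is bounded and vanishes on the regular part of $C$. It satisfies $\Delta a^\perp+|A|^2a^\perp=0$. So for Lipschitz $\eta$ vanishing near the singular set,
$$
Q(\eta a^\perp)=\int_\Sigma(|\nabla\eta|^2-n\eta^2)|a^\perp|^2 .
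$$
The singular set is $\mathcal H^{n-2}$-null and $|\Sigma\cap B_r|\leq cr^n$. Hence there are such functions with $0\leq\eta_j\leq1$, $\eta_j\to1$ almost everywhere and $\int|\nabla\eta_j|^2\to0$. It follows that the rank of $a\mapsto a^\perp$ is at most the index of $Q$, and so is at most two.

The kernel of this map therefore contains an $(n-2)$-dimensional subspace of $\Pi$. Any $a$ in the kernel is tangent to the cone $\Cone$ over $\Sigma$ almost everywhere. Testing stationarity with $fa$ shows that $\int a\cdot\nabla f\,d\|\Cone\|=0$ for all $f$ compactly supported away from $\Pi$. So $\Cone$ is invariant under translation by $a$. Thus $\Cone=\Cone'\times\Real^{n-2}$, where $\Cone'$ is the cone over a non-flat filling in $\Sph^3$ of the same density. This shows $\Theta_n\geq\Theta_2$. Taking products gives $\Theta_n\leq\Theta_2$, and the characterization of least area fillings follows.

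Finally, let $n=2$. The map $a\mapsto a^\perp$ is injective. Otherwise $\Cone$ would split off a line, and so would be flat by the proof of Proposition \ref{RegProp}; cf.\ \cite[Proposition 2.1]{BKindex}. Hence $\mathrm{ind}_D(\Sigma)=2$.
\end{proof}

\section{The Euler number and the Willmore energy}\label{EulerSec}
In this section $n=2$. For $v$ in the open unit disk of $\Pi$, let
$$
F_v(x)=\omega_v(x)(x-v)-v,\qquad\omega_v(x)=\frac{1-|v|^2}{|x-v|^2}.
$$
This is a conformal map of $\Sph^3$ with conformal factor $\omega_v$, and it preserves both $C$ and $\theta$. The surfaces $F_v(S)$ form the canonical family of \cite{BKcan}.

Since $C$ is a geodesic, the Gauss--Bonnet theorem and the conformal invariance of $\int|\mathring A|^2$ give $\mathcal W(F_v(S))=\mathcal W(S)$. In particular, if $\Sigma$ is minimal, the transformation law for mean curvature yields
\begin{equation}\label{ConfEqn}
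|F_v(\Sigma)|=|\Sigma|-4\int_\Sigma\frac{|v^\perp|^2}{|x-v|^4}.
\end{equation}

\begin{lem}\label{ConfLem}
Let $S$ be a smooth compact embedded surface with $\partial S=C$ and phase $\chi$. There is a smooth family $\Phi_v$, $|v|<1$, as in Section \ref{IndSec}, for which $G(v)=|F_v(S)|$. Moreover, $G(v)\to2\pi$ as $|v|\to1$. For $R$ close to $1$, $m(\chi^v)$ is non-zero on $\partial D_R$ and has winding number $\pm e(S)/2$.
\end{lem}
\begin{proof}
Extend $S$ slightly past its boundary. Cutting off the gradient of half the squared distance to the extension gives a smooth field $Z$ on $\Sph^3$ with $Z=0$ and $\nabla Z=N\otimes N$ along $S$. Let $\Psi_v$ be the time one flow of $-(\log\omega_v)Z$. It fixes $S$ pointwise and multiplies $N$ by $\omega_v^{-1}$. So $\Phi_v=F_v\circ\Psi_v$ satisfies $|D\Phi_v^{-T}N|=1$ along $S$. Hence $G(v)=|F_v(S)|$ by \eqref{GEqn}. Also $\chi^v=\chi\circ F_v^{-1}$.

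The rest is the observation of \cite{BKcan} that this family detects the Euler number. Write $v=Rp$ with $p\in C$, and let $\theta(p)$ be the angle of the inward conormal of $S$ at $p$. As $R\to1$, the map $F_v$ blows up $S$ at $p$. So, uniformly in $p$, $|F_v(S)|=\int_S\omega_v^2\to2\pi$ and $\chi^v$ converges in $L^1$ to a phase of $H_{\theta(p)}$. Therefore $m(\chi^v)$ is uniformly close to $\pm m(\chi_0)e^{i(\theta(p)+\pi)/2}$, where the sign varies continuously with $p$. As $\theta(p)$ winds $e(S)$ times, the claim follows.
\end{proof}

\begin{prop}\label{EulerProp}
If $\Sigma\subset\Sph^3$ is a least area filling, then $|e(\Sigma)|=2$.
\end{prop}
\begin{proof}
Take the family given by Lemma \ref{ConfLem}, with $R$ close to $1$. Since $v\mapsto v^\perp$ is injective, \eqref{ConfEqn} shows that $G$ has a strict maximum at $0$ and that its Hessian there is negative definite. By Proposition \ref{CompareProp}(2), $e(\Sigma)/2=\pm1$.
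\end{proof}

\begin{proof}[Proof of Theorem \ref{WillmoreThm}]
We first show that $\sup_v|F_v(S)|\geq\amin_2$. If not, pick $b<\amin_2$ larger than both this supremum and $a_*$, and fix $R$ close to $1$. Using the functions $q(d/\eps)$ of Section \ref{FamilySec}, with $d$ now the signed distance to $S$, we find $\eps_j\to0$ and $u_j\to\chi$ with $E_{\eps_j}(u_j)\to|S|$. By Lemmas \ref{ConvLem} and \ref{ConfLem}, for large $j$ the disk $v\mapsto u_j^v$ lies in $\X^b_{\eps_j}$. Its boundary lies in $\X^{a_*}_{\eps_j}$, and $m$ has winding number $\pm e(S)/2\neq0$ there. This contradicts Proposition \ref{DegProp}.

As $|F_v(S)|\to2\pi$ when $|v|\to1$, the supremum is attained at some $v$. Hence
$$
\amin_2\leq|F_v(S)|\leq\mathcal W(F_v(S))=\mathcal W(S).
$$
If equality holds throughout, then $F_v(S)$ is minimal and has area $\amin_2$. The converse follows from the conformal invariance of $\mathcal W$.
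\end{proof}

\section{Problems}
By Theorem \ref{MainThm}, the main question left open is topological.
\begin{ques}
Can a least area filling in $\Sph^3$ have genus three or more?
\end{ques}
The proof of Proposition \ref{EulerProp} uses the absence of non-flat fillings of smaller area, and not only the index.
\begin{ques}
Does every embedded filling of index two in $\Sph^3$ have Euler number $\pm2$?
\end{ques}
Finally, it is natural to ask for a parabolic version of Corollary \ref{AllardCor}.
\begin{ques}
Is $\Theta_2$ the least Gaussian density of a boundary singularity of mod $2$ mean curvature flow in $\Real^{n+2}$, for every $n\geq2$?
\end{ques}

\end{document}
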